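\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{center}
{\Large\bf Glaisher-type bijections for partition theorems\\[3pt]
of Rogers--Ramanujan type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Glaisher's bijection proves Euler's partition theorem by keeping the odd parts of a partition and cutting the even parts into odd pieces. This feature lies behind Beck's identity for the excess in the number of parts. We prove that a bijection which keeps the allowed parts and cuts the others exists for both Rogers--Ramanujan identities, for the identities of Gordon and Bressoud of every modulus, for the G\"ollnitz--Gordon--Andrews identities, for the theorems of Schur and Capparelli, and for the three symmetric Kanade--Russell identities modulo $9$. As a consequence, Beck's comparison of the numbers of parts holds for all these identities, and it holds in distribution as well as in total. The bijections are obtained by showing that the two sides of each identity index two monomial bases of one polynomial ring.
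\end{abstract}

\section{Introduction}

A \emph{partition} $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n$ is a way of writing $n$ as a sum of positive integers $\lambda_1\geq\cdots\geq\lambda_\ell$, its \emph{parts}. We write $\ell(\lambda)$ for the number of parts and $m_j$ for the multiplicity of $j$, and we indicate multiplicities by exponents. For a set $S$ of positive integers, $\A_S(n)$ is the set of partitions of $n$ with all parts in $S$. For a set $\B$ of partitions, $\B(n)$ is the set of partitions of $n$ in $\B$. The case $k=2$ of the following result \cite{Glaisher} is Euler's partition theorem.

\begin{thm}[Glaisher's theorem]\label{glaisher}
Let $k\geq2$. Let $S$ consist of the positive integers not divisible by $k$, and let $\B$ be defined by $m_j\leq k-1$ for all $j$. Then $|\A_S(n)|=|\B(n)|$ for all $n$.
\end{thm}

Glaisher's bijection does nothing but cut the parts outside $S$ into pieces belonging to $S$. Hence the partitions in $\A_S(n)$ have in total at least as many parts as those in $\B(n)$, and the excess is the number of cuts. For $k=2$, Beck conjectured a formula for this excess, and Andrews \cite{AndBeck} proved it. Yang \cite{Yang} derived a formula for every $k$ from Glaisher's bijection; see also Ballantine and Bielak \cite{BB} for $k=2$, and Ballantine and Welch \cite{BW} for all Euler pairs.

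We give the underlying property a name. An \emph{$S$-splitting} of $\lambda$ is a partition obtained by keeping each part of $\lambda$ that lies in $S$ and replacing each other part $\lambda_j$ by the parts of a member of $\A_S(\lambda_j)$. We call $(S,\B)$ a \emph{Glaisher pair} if for every $n$ there is a bijection
\[
\phi\colon\B(n)\longrightarrow\A_S(n)
\]
such that $\phi(\lambda)$ is an $S$-splitting of $\lambda$ for every $\lambda$.

In Theorem \ref{glaisher} each multiplicity is restricted separately. The deeper partition theorems, starting with the Rogers--Ramanujan identities, restrict the differences between parts. The bijections of Garsia and Milne \cite{GM} and of Bressoud and Zeilberger \cite{BZ} are built from iterated involutions, and are not known to relate the parts of a partition to those of its image. Ballantine and Folsom \cite{BF} interpreted Beck's excess for the two Rogers--Ramanujan identities by means of injections on marked partitions, with a long case analysis for the second identity. In this paper we show that the principal theorems with difference conditions are nevertheless realized by cutting parts.

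We begin with the theorem of Gordon \cite{Gordon} for odd moduli and of Bressoud \cite{Bressoud} for even moduli.

\begin{thm}[Gordon--Bressoud theorem]\label{GB}
Let $k\geq2$, $N\in\{2k,2k+1\}$ and $1\leq r<N/2$. Let $S$ consist of the positive integers $\not\equiv0,\pm r\pmod N$. Let $\B$ be defined by
\[
m_1\leq r-1,\qquad m_j+m_{j+1}\leq k-1\quad(j\geq1),
\]
and, if $N=2k$, by the further condition that $jm_j+(j+1)m_{j+1}\equiv r-1\pmod2$ whenever $m_j+m_{j+1}=k-1$. Then $|\A_S(n)|=|\B(n)|$ for all $n$.
\end{thm}

Our first main result is the following.

\begin{thm}\label{main1}
Every pair $(S,\B)$ in Theorem \ref{GB} is a Glaisher pair.
\end{thm}

Thus, taking $N=5$ and $r=1$, the partitions of $n$ with no part $1$ and with gaps at least $2$ can be cut up so as to produce each partition of $n$ into parts $\equiv\pm2\pmod5$ exactly once.

The next family is due to Andrews \cite{And67}; see also \cite[Theorem 7.11]{AndBook}. Its case $k=2$ is the pair of G\"ollnitz--Gordon identities.

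\begin{thm}[G\"ollnitz--Gordon--Andrews theorem]\label{GGA}
Let $k\geq2$ and $1\leq r\leq k$. Let $S$ consist of the positive integers that are $\not\equiv2\pmod4$ and $\not\equiv0,\pm(2r-1)\pmod{4k}$. Let $\B$ be defined by
\[
m_1+m_2\leq r-1,\qquad m_{2j-1}\leq1,\qquad m_{2j}+m_{2j+1}+m_{2j+2}\leq k-1\quad(j\geq1).
\]
Then $|\A_S(n)|=|\B(n)|$ for all $n$.
\end{thm}

\begin{thm}\label{main2}
Every pair $(S,\B)$ in Theorem \ref{GGA} is a Glaisher pair.
\end{thm}

We also treat five identities outside these families. Part (1) below is Schur's theorem \cite{Schur}. Part (2) was conjectured by Capparelli \cite{Cap} and first proved by Andrews \cite{And94}. Part (3) was conjectured by Kanade and Russell \cite{KR} and is proved in recent preprints of Mizuno \cite{Mizuno} and Xia \cite{Xia}.

\begin{thm}\label{SCK}
We have $|\A_S(n)|=|\B(n)|$ for all $n$ in each of the following cases.
\begin{enumerate}
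\item[(1)] $S$ consists of the positive integers $\equiv\pm1\pmod6$. In $\B$, any two parts differ by at least $3$, and any two multiples of $3$ by at least $6$.
\item[(2)] $S$ consists of the positive integers $\equiv\pm2,\pm3\pmod{12}$. In $\B$, no part is $1$, and consecutive parts differ by at least $2$, and by at least $4$ unless their sum is divisible by $3$.
\item[(3)] $S$ consists of the positive integers $\equiv\pm a,\pm3\pmod9$, where $a\in\{1,2,4\}$. In $\B$, all parts are at least $\min S$, we have $\lambda_j-\lambda_{j+2}\geq3$ for $j\leq\ell(\lambda)-2$, and consecutive parts differing by at most $1$ have a sum divisible by $3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main3}
Every pair $(S,\B)$ in Theorem \ref{SCK} is a Glaisher pair.
\end{thm}

These results give inequalities of Beck type for all the identities at once. Let $\ell^*(\lambda)$ be the number of parts of $\lambda$ outside $S$. For a real function $f$ on the positive integers, put $f(\lambda)=\sum_jf(\lambda_j)$.

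\begin{thm}\label{beck}
Let $(S,\B)$ be any pair in Theorems \ref{GB}, \ref{GGA} and \ref{SCK}, and suppose that $f(a+b)\leq f(a)+f(b)$ for all $a,b\geq1$. Then for all $n\geq1$ and all real $m$,
\begin{align*}
|\{\mu\in\A_S(n):\ell(\mu)\geq m\}|&\geq|\{\lambda\in\B(n):\ell(\lambda)+\ell^*(\lambda)\geq m\}|,\\
|\{\mu\in\A_S(n):f(\mu)\geq m\}|&\geq|\{\lambda\in\B(n):f(\lambda)\geq m\}|,\\
|\{\mu\in\A_S(n):\mu_1\leq m\}|&\geq|\{\lambda\in\B(n):\lambda_1\leq m\}|.
\end{align*}
In particular,
\[
\sum_{\mu\in\A_S(n)}\ell(\mu)-\sum_{\lambda\in\B(n)}\ell(\lambda)\geq\sum_{\lambda\in\B(n)}\ell^*(\lambda).
\]
\end{thm}

For the two Rogers--Ramanujan identities, the nonnegativity of the last left-hand side follows from \cite{BF}.

Our method is algebraic, and it proves the following stronger statement. Write $X_\lambda=X_{\lambda_1}X_{\lambda_2}\cdots$, where $\deg X_n=n$.

\begin{thm}\label{ring}
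For each pair $(S,\B)$ in Theorems \ref{GB}, \ref{GGA} and \ref{SCK}, there are a homogeneous ideal $I\subset\CC[X_1,X_2,\ldots]$ and a monomial order with the following properties. The quotient by $I$ is the polynomial ring freely generated by the $X_a$ with $a\in S$, and the monomials outside the initial ideal of $I$ are exactly the $X_\lambda$ with $\lambda\in\B$.
\end{thm}

Iima and Yoshino \cite[Problem 2.3]{IY} asked for such an ideal for the first Rogers--Ramanujan identity, and Guo, Shen, Liu and Zhi \cite{GSLZ} recently found one from a pentagon relation. Theirs is the closest earlier work. Up to normalization, their ideal is the case $(N,r)=(5,2)$ of Section \ref{sec3}. They also order monomials by the sum of the squares of the parts and extract a bijection from a nonzero determinant. They use the inverse of the matrix used below and do not discuss the cutting of parts, but that one case of Theorem \ref{main1} follows quickly from their theorem. To our knowledge, the other cases of our theorems are new. The idea of reading difference conditions as leading terms of relations is older; see Lepowsky and Wilson \cite{LW}, Bruschek, Mourtada and Schepers \cite{BMS}, and, for the modulus $9$, Tsuchioka \cite{Tsu}. The algebras in those papers are noncommutative or have nilpotent elements, while the cutting property comes from working in a polynomial ring.

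Our theorems assert existence, and their proofs use the counting theorems above. For each $n$ a bijection can be computed by bipartite matching, but we do not give a closed rule. Remark \ref{norule} shows that a rule acting on each part separately, as Glaisher's does, is in general impossible.

Section \ref{sec2} contains our main tool, a criterion for Glaisher pairs, and explains how Theorems \ref{beck} and \ref{ring} follow. We verify the criterion, and so prove Theorems \ref{main1}, \ref{main2} and \ref{main3}, in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

\section{Glaisher pairs and polynomial rings}\label{sec2}

Fix $S$ and let $R=\CC[y_a:a\in S]$, graded by $\deg y_a=a$. Its component $R_n$ has the basis $y_\mu=\prod_jy_{\mu_j}$, $\mu\in\A_S(n)$. An \emph{$S$-series} is a power series
\[
T(z)=\sum_{n\geq0}x_nz^n,\qquad x_n\in R_n\text{ for all }n,\qquad x_a=y_a\text{ for }a\in S.
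\]
Put $x_\lambda=\prod_jx_{\lambda_j}$. When we speak of the coefficient of $x_\lambda$ in an expression, we expand it with $x_1,x_2,\ldots$ as indeterminates and $x_0$ as a number.

Give each positive integer $a$ a weight $w(a)$. Except in Section \ref{sec4} we take $w(a)=1$. Put $w(\lambda)=\sum_jw(\lambda_j)$ and $\sigma(\lambda)=\sum_j\lambda_j^2$. For partitions of the same integer, write $\nu\prec\lambda$ if
\[
w(\nu)<w(\lambda),\qquad\text{or}\qquad w(\nu)=w(\lambda)\ \text{ and }\ \sigma(\nu)>\sigma(\lambda).
\]
Call $\lambda$ \emph{reducible} if $x_\lambda$ lies in the linear span of the $x_\nu$ with $\nu\prec\lambda$. This includes the case $x_\lambda=0$. Since $w$ and $\sigma$ are additive, a partition is reducible as soon as some of its parts form a reducible partition.

\begin{lem}\label{criterion}
Suppose that $|\A_S(n)|=|\B(n)|$ for all $n$, and that for some $S$-series every partition outside $\B$ is reducible. Then $(S,\B)$ is a Glaisher pair, and the conclusion of Theorem \ref{ring} holds for it.
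\end{lem}

\begin{proof}
The $x_\lambda$ of degree $n$ span $R_n$, since they include all the $y_\mu$. By induction along $\prec$, those with $\lambda\in\B(n)$ already span $R_n$. There are $\dim R_n$ of them, so they form a basis. Write
\[
x_\lambda=\sum_{\mu\in\A_S(n)}c_{\lambda\mu}\,y_\mu\qquad(\lambda\in\B(n)).
\]
Then $\det(c_{\lambda\mu})\neq0$. A nonzero term of this determinant gives a bijection $\phi\colon\B(n)\to\A_S(n)$ with $c_{\lambda,\phi(\lambda)}\neq0$ for all $\lambda$. Now the factor $x_{\lambda_j}$ equals $y_{\lambda_j}$ if $\lambda_j\in S$, and otherwise is a combination of the $y_\nu$ with $\nu\in\A_S(\lambda_j)$. So $c_{\lambda\mu}\neq0$ only if $\mu$ is an $S$-splitting of $\lambda$. Hence $(S,\B)$ is a Glaisher pair.

Let $I$ be the kernel of the surjection $\CC[X_1,X_2,\ldots]\to R$, $X_n\mapsto x_n$. Order monomials by degree, then by $\prec$, and break ties lexicographically. This is a monomial order, and $X_\lambda$ is in the initial ideal of $I$ whenever $\lambda\notin\B$. Exactly $\dim R_n=|\B(n)|$ monomials of degree $n$ lie outside the initial ideal, so they are the $X_\lambda$ with $\lambda\in\B(n)$.
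\end{proof}

In the next three sections we construct the required $S$-series for all our pairs. This proves Theorem \ref{ring} along with Theorems \ref{main1}, \ref{main2} and \ref{main3}. Granting these, we obtain the inequalities.

\begin{proof}[Proof of Theorem \ref{beck}]
Let $\mu=\phi(\lambda)$. Every part of $\lambda$ outside $S$ is cut into at least two pieces, so $\ell(\mu)\geq\ell(\lambda)+\ell^*(\lambda)$. Also $f(\mu)\geq f(\lambda)$ and $\mu_1\leq\lambda_1$. All the assertions follow because $\phi$ is a bijection.
\end{proof}

Call a partition \emph{balanced} if any two of its parts differ by at most $1$. Among the partitions of $n\geq h$ into $h$ parts, exactly one is balanced, and it is the unique one minimizing $\sigma$. The next lemma supplies its coefficient.

\begin{lem}\label{balanced}
Let $\eta$ be a root of unity of order greater than $h$, and let $F(z)=\sum_{n\geq0}f_nz^n$ have indeterminate coefficients. For $c\in\mathbb Z$, $j\geq0$ and $0\leq b\leq h$, the coefficient of $f_j^{h-b}f_{j+1}^bz^{hj+b}$ in
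$F(\eta^cz)F(\eta^{c+1}z)\cdots F(\eta^{c+h-1}z)$ is nonzero.
\end{lem}

\begin{proof}
Up to a power of $\eta$, it is the elementary symmetric function
\[
e_b(1,\eta,\ldots,\eta^{h-1})=\eta^{b(b-1)/2}\prod_{u=1}^b\frac{1-\eta^{h-u+1}}{1-\eta^u}\neq0.\qedhere
\]
\end{proof}

From now on $\ii=\sqrt{-1}$. In each construction we fix a root of unity $\zeta$. For a power series or matrix series denoted by a capital letter $F$, we write
\[
F_j=F(\zeta^jz).
\]

\section{Proof of Theorem \ref{main1}}\label{sec3}

Let $(S,\B)$ be as in Theorem \ref{GB}. Put $\zeta=e^{2\pi\ii/N}$ and $\omega=e^{\pi\ii r/N}$, so that $\omega^2=\zeta^r$ and $\omega^N=(-1)^r$. We take $T$ to be the coefficient of a difference equation of the form of Baxter's $TQ$ relation \cite{Baxter}. The degrees outside $S$ are exactly those in which solving this equation imposes a condition on $T$.

\begin{lem}\label{TQ}
There is an $S$-series $T$ with $x_0=\omega+\omega^{-1}$ such that, for both $\theta=\omega$ and $\theta=\omega^{-1}$, the equation
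\begin{equation}\label{eqTQ}
\theta P(\zeta z)+\theta^{-1}P(\zeta^{-1}z)=T(z)P(z)
\end{equation}
has a solution $P^\theta=\sum_np^\theta_nz^n$ with $p_0^\theta=1$ and $p_n^\theta\in R_n$.
\end{lem}

\begin{proof}
In degree $n\geq1$, equation \eqref{eqTQ} reads
\begin{equation}\label{rec}
d_\theta(n)\,p^\theta_n=x_n+\sum_{0<j<n}x_jp^\theta_{n-j},\qquad
d_\theta(n)=\theta^{-1}\zeta^{-n}(\zeta^n-1)(\theta^2\zeta^n-1).
\end{equation}
Modulo $N$, the number $d_\omega(n)$ vanishes exactly for $n\equiv0,-r$, and $d_{1/\omega}(n)$ exactly for $n\equiv0,r$. The classes $0,r,-r$ are distinct. We solve \eqref{rec} by induction on $n$, setting $p_n^\theta=0$ whenever $d_\theta(n)=0$.

If $n\in S$, put $x_n=y_n$ and solve both equations for $p_n^\theta$. If $n\equiv\pm r$, the equation with $d_\theta(n)=0$ defines $x_n$, and the other is then solved for $p_n^\theta$.

If $N\mid n$, define $x_n$ by the equation for $\theta=\omega$. We must check the other equation. Let $\Delta^\theta$ be the left side of \eqref{eqTQ} minus the right side, formed from the coefficients chosen so far. Both $\Delta^\omega$ and $\Delta^{1/\omega}$ are divisible by $z^n$. The terms containing $T$ cancel in
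\[
P^{1/\omega}\Delta^\omega-P^\omega\Delta^{1/\omega}=W(z)-W(\zeta^{-1}z),
\]
where $W(z)=\omega P^\omega(\zeta z)P^{1/\omega}(z)-\omega^{-1}P^\omega(z)P^{1/\omega}(\zeta z)$. Since $\zeta^n=1$, the right side has no term in $z^n$. So $\Delta^{1/\omega}$ has the same coefficient of $z^n$ as $\Delta^\omega$, namely $0$.
\end{proof}

Fix this $T$ and consider the recurrence
\begin{equation}\label{three}
u(j+1)+u(j-1)=T_j\,u(j)\qquad(j\in\mathbb Z)
\end{equation}
over $R[[z]]$. Let $b\mapsto K(a,b)$ be the solution with $K(a,a)=0$ and $K(a,a+1)=1$. For $b>a$, induction gives
\begin{equation}\label{cont}
K(a,b)=T_{a+1}T_{a+2}\cdots T_{b-1}+(\text{terms of smaller degree in the }T_j).
\end{equation}
These continuants have the glide symmetry of Coxeter's frieze patterns \cite{Coxeter}.

\begin{lem}\label{glide}
For all $a$ and $b$, we have $K(a,b)=(-1)^{r+1}K(b,a+N)$.
\end{lem}

\begin{proof}
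By Lemma \ref{TQ}, the sequences $u(j)=\omega^jP^\omega(\zeta^jz)$ and $v(j)=\omega^{-j}P^{1/\omega}(\zeta^jz)$ solve \eqref{three}. Hence $u(j)v(j+1)-u(j+1)v(j)$ is independent of $j$. Its constant term is $\omega^{-1}-\omega\neq0$, so it is a unit, and
\[
K(a,b)=\frac{u(a)v(b)-u(b)v(a)}{u(0)v(1)-u(1)v(0)}.
\]
This is antisymmetric in $a$ and $b$, and both $u$ and $v$ are multiplied by $(-1)^r$ when $j$ increases by $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Lemma \ref{criterion} it suffices to show that three kinds of partitions are reducible, since every partition outside $\B$ contains one of them.

\emph{Balanced partitions with $k$ parts.} Take $(a,b)=(0,k+1)$ in Lemma \ref{glide}. By \eqref{cont}, $K(k+1,N)$ has degree $N-k-2\leq k-1$ in the $T_j$. So $T_1\cdots T_k$ equals a polynomial of degree less than $k$ in the $T_j$. For $n\geq k$, the coefficient of $z^n$ gives a linear relation among the $x_\nu$ with $\ell(\nu)\leq k$. By Lemma \ref{balanced}, the balanced partition of $n$ into $k$ parts occurs in it with a nonzero coefficient. Every other partition that occurs precedes it in the order $\prec$, so it is reducible.

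\emph{For $N=2k$, balanced partitions of $n\equiv r\pmod2$ with $k-1$ parts.} Take $(a,b)=(0,k)$. Then
\[
T_1\cdots T_{k-1}+(-1)^rT_{k+1}\cdots T_{2k-1}
\]
equals a polynomial of degree less than $k-1$ in the $T_j$. Since $\zeta^k=-1$, its coefficient of $z^n$ is $1+(-1)^{r+n}=2$ times that of $T_1\cdots T_{k-1}$. We conclude as before.

\emph{The partition $(1^r)$.} If $r=1$, then $x_1\in R_1=0$. Let $r\geq2$, so that $x_j=y_j$ for $1\leq j<r$, and use \eqref{rec} with $\theta=\omega^{-1}$. For $j<r$, the coefficient of $y_1^j$ in $p_j^\theta$ is $1/(d_\theta(1)\cdots d_\theta(j))$. Since $d_\theta(r)=0$, the coefficient of $y_1^r$ in $x_r$ is
\[
-\frac1{d_\theta(1)\cdots d_\theta(r-1)}\neq0.
\]
So $x_1^r$ is a combination of $x_r$ and of the other $x_\nu$ of degree $r$. All of these have fewer than $r$ parts.
\end{proof}

\begin{example}
Table \ref{tab} shows a bijection of the required kind for $N=7$, $r=2$ and $n=7$. Here $S=\{1,3,4,6,8,\ldots\}$.
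\end{example}

\begin{table}[ht]
\centering
\begin{tabular}{ccc}
\toprule
$\lambda\in\B(7)$ & cuts & $\phi(\lambda)\in\A_S(7)$\\
\midrule
$(7)$ & $7\to1^7$ & $(1^7)$\\
$(6,1)$ & none & $(6,1)$\\
$(5,2)$ & $5\to3,1^2$ and $2\to1^2$ & $(3,1^4)$\\
$(4,3)$ & none & $(4,3)$\\
$(4,2,1)$ & $2\to1^2$ & $(4,1^3)$\\
$(3^2,1)$ & none & $(3^2,1)$\\
\bottomrule
\end{tabular}
\caption{A Glaisher-type bijection for Gordon's theorem modulo $7$}\label{tab}
\end{table}

\begin{remark}\label{norule}
The way a part is cut must in general depend on the other parts. Suppose it did not for $(N,r)=(5,2)$. Necessarily $2\to1^2$ and $3\to1^3$. Bijectivity for $n=5,7,8$ then forces, in turn, $5\to1^5$, $7\to4,1^3$ and $8\to4^2$. But now $(8,3)$ and $(7,4)$ have the same image $(4^2,1^3)$.
\end{remark}

\section{Proof of Theorem \ref{main2}}\label{sec4}

Let $(S,\B)$ be as in Theorem \ref{GGA}. Put $s=2r-1$, $\zeta=e^{2\pi\ii/(4k)}$, $\omega=\zeta^s$ and $x_0=\omega+\omega^{-1}$. Then $\zeta^k=\ii$, $\omega^{2k}=-1$ and $\omega^2\neq1$. In this section
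\[
w(a)=3\ \text{ for even }a,\qquad w(a)=2\ \text{ for odd }a.
\]
Write $T=E+U$, where $E$ is even and $U$ is odd in $z$. We replace \eqref{eqTQ} by a system of order three. Let
\[
L(z)=\begin{pmatrix}E(z)&U(z)&-1\\U(\ii z)&1&0\\1&0&0\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&-1\\0&1&0\\1&0&0\end{pmatrix},\qquad C=L(0).
\]
The matrix $C$ fixes the second coordinate vector. It acts on the plane $\Pi$ spanned by the other two with eigenvalues $\omega^{\pm1}$. Hence $C^{2k}=J^2=\operatorname{diag}(-1,1,-1)$.

Let $\Gamma$ be the group of $3\times3$ matrix series $H(z)$ whose coefficient of $z^n$ has entries in $R_n$ and which satisfy
\[
H(\ii z)\,J\,H(z)^{\mathsf T}=J.
\]
It is stable under $z\mapsto\zeta z$. Applying the defining equation twice gives $H(-z)=J^2H(z)J^2$. Multiplying out, we find that $L\in\Gamma$ if and only if
\begin{equation}\label{EU}
E(z)-E(\ii z)=U(z)U(\ii z).
\end{equation}
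Both sides of \eqref{EU} change sign under $z\mapsto\ii z$, so they involve only exponents $\equiv2\pmod4$. Thus \eqref{EU} simply defines each $x_n$ with $n\equiv2\pmod4$ in terms of coefficients of smaller odd index. For instance, $x_2=\frac{\ii}{2}x_1^2$.

\begin{lem}\label{gauge}
There are an $S$-series $T$ satisfying \eqref{EU} and an $H\in\Gamma$ with $H(0)=1$ such that
\begin{equation}\label{eqgauge}
L(z)H(z)=H(\zeta z)\,C.
\end{equation}
\end{lem}

\begin{proof}
Let $\g_n$ be the space of complex matrices $X$ with $\ii^nXJ+JX^{\mathsf T}=0$. It is stable under conjugation by $C$, because $CJC^{\mathsf T}=J$. In terms of the matrix units $e_{pq}$, we have the following.
\[
\begin{array}{lll}
n&\text{basis of }\g_n&\text{eigenvalues of }X\mapsto CXC^{-1}\\ \hline
n\equiv0\pmod4\quad&e_{13},\ e_{31},\ e_{11}-e_{33}&1,\ \omega^2,\ \omega^{-2}\\
n\equiv2\pmod4&e_{11}+e_{33},\ e_{22}&1,\ 1\\
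n\text{ odd}&e_{12}+\ii^ne_{23},\ e_{21}+\ii^ne_{32}\quad&\omega,\ \omega^{-1}
\end{array}
\]
For the last line, note that taking the second column identifies $\g_n$ with $\Pi$, and conjugation with the action of $C$ on $\Pi$.

Define $\tau_n\colon\g_n\to\g_n$ by $\tau_n(Y)=CYC^{-1}-\zeta^nY$. Since $2s\equiv2\pmod4$, the table shows that $\tau_n$ is invertible unless $n\equiv0,\pm s\pmod{4k}$. Call these $n\geq1$ \emph{exceptional}. For them the image of $\tau_n$ has codimension $1$. Put $Z^{(n)}=e_{13}$ for even exceptional $n$, and $Z^{(n)}=e_{12}+\ii^ne_{23}$ for odd exceptional $n$.

We claim that $Z^{(n)}$ is not in the image of $\tau_n$. If $4k\mid n$, the functional $X\mapsto\operatorname{tr}(XC)$ vanishes on the image and equals $1$ at $e_{13}$. If $n\equiv\pm s$, the image corresponds to an eigenline of $C$ in $\Pi$. But $Z^{(n)}$ corresponds to the first coordinate vector, which is not an eigenvector. This proves the claim.

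Start with $H=1$, with $x_a=y_a$ for $a\in S$, and with $x_n=0$ for exceptional $n$. At every stage define the remaining coefficients by \eqref{EU}. Suppose that for some $n\geq1$ we have arranged
\[
H(\zeta z)^{-1}L(z)H(z)C^{-1}\equiv1+Xz^n\pmod{z^{n+1}}.
\]
The left side lies in $\Gamma$, so $X\in\g_n\otimes R_n$. For $Y\in\g_n\otimes R_n$ we have $\exp(Yz^n)\in\Gamma$, and replacing $H$ by $H\exp(Yz^n)$ adds $\tau_n(Y)$ to $X$. If $n$ is exceptional, we may also add any $\delta\in R_n$ to $x_n$. Modulo $z^{n+1}$ this adds $\delta z^nZ^{(n)}C$ to $L$, and so it adds $\delta Z^{(n)}$ to $X$. In either case we can make $X=0$. Step $n$ changes nothing in degrees below $n$, so the process converges to the required $T$ and $H$.
\end{proof}

Fix these $T$ and $H$.

\begin{lem}\label{bulk}
The partitions $(2j-1,2j-1)$ with $j\geq1$ are reducible. So is every partition with $k$ parts, all in $\{2j,2j+1,2j+2\}$ for some $j\geq1$, and at most one of them odd.
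\end{lem}

\begin{proof}
In the coefficient of $z^{4j-2}$ in \eqref{EU}, the term $x_{2j-1}^2$ has coefficient $\ii^{2j-1}$. The other terms have two unequal odd parts or one even part. This proves the first claim.

By \eqref{eqgauge},
\[
L_{2k}\cdots L_1=H(-\zeta z)\,C^{2k}H(\zeta z)^{-1}=J^2.
\]
Put $M=L_k\cdots L_1$, so that $L_{k+1}M=L_{k+2}^{-1}\cdots L_{2k}^{-1}J^2$. Since $L\in\Gamma$, we have $L_j^{-1}=JL_{j-k}^{\mathsf T}J^{-1}$, whose entries have degree at most $1$ in the $E_u$ and $U_u$. The first row of $M$ is the third row of $L_{k+1}M$. Its entries are therefore polynomials of degree at most $k-1$ in the $E_u$ and $U_u$.

On the other hand, expand the product $M$. Its $(1,1)$ entry is $E_1\cdots E_k$, and its $(1,2)$ entry is $U_1E_2\cdots E_k$, in each case up to products of $k$ matrix entries of which at least two are not of the form $E_u$. It follows that each coefficient of
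\[
E_1E_2\cdots E_k\qquad\text{and of}\qquad U_1E_2\cdots E_k
\]
is a combination of $x_\nu$ with $w(\nu)\leq3k-2$.

In the first product, the terms of weight greater than $3k-2$ are those with $k$ even parts. For a given sum, $\sigma$ is minimized only by the partition whose parts differ by at most $2$. Its coefficient is nonzero by Lemma \ref{balanced}, applied in the variable $z^2$ with $\eta=\zeta^2$ and $h=k$. So this partition is reducible.

In the second product, the terms of weight greater than $3k-2$ have one odd part and $k-1$ even parts. If the odd part and an even part differ by at least $3$, moving each by $1$ towards the other gives a partition of the same kind with smaller $\sigma$. So a minimizer of $\sigma$ has the form $((2j+2)^b,2j+1,(2j)^{k-1-b})$ with $0\leq b\leq k-1$. It is determined by its sum $2(jk+b)+1$. Its coefficient is nonzero by Lemma \ref{balanced} with $h=k-1$, so it too is reducible.
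\end{proof}

\begin{lem}\label{initial}
The partitions $(2^{r-1},1)$ and $(2^r)$ are reducible.
\end{lem}

\begin{proof}
If $r=1$, then $R_1=R_2=0$. Let $r\geq2$, so that $x_1=y_1$ and $3\leq s<2k$. We first show that the coefficient $\kappa$ of $y_1^s$ in $x_s$ is nonzero.

Suppose $\kappa=0$, and specialize $y_1$ to $1$ and all other $y_a$ to $0$. Each $j$ with $3\leq j<s$ lies in $S$ or is $\equiv2\pmod4$. By \eqref{EU}, we obtain $x_j=0$ for $3\leq j\leq s$. Thus $U\equiv z$ and $E\equiv x_0+\frac{\ii}{2}z^2$ modulo $z^{s+1}$.

The vector $\mathbf v=(\omega^{-1},0,1)^{\mathsf T}$ is an eigenvector of $C$ with eigenvalue $\omega^{-1}$. Write $H(z)\mathbf v=\sum_n(p_n,u_n,v_n)^{\mathsf T}z^n$, so that $p_0\neq0$, and put $\theta_n=\zeta^{n-s}$. Apply \eqref{eqgauge} to $\mathbf v$. The third row gives $v_n=\theta_n^{-1}p_n$. For $1\leq n\leq s$, with $p_{-1}=0$, the other two rows give
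\[
(\theta_n+\theta_n^{-1}-x_0)\,p_n=\tfrac{\ii}{2}\,p_{n-2}+u_{n-1},\qquad(\theta_n-1)\,u_n=\ii\,p_{n-1}.
\]
For even $n$ with $2\leq n\leq s-1$, we have $\theta_{n-1}\neq\pm1$ and
\[
(\theta_n+\theta_n^{-1}-x_0)\,p_n=\frac{\ii}{2}\cdot\frac{\theta_{n-1}+1}{\theta_{n-1}-1}\,p_{n-2}.
\]
By induction $p_{s-1}\neq0$. But $\theta_s=1$ gives $p_{s-1}=0$, a contradiction. So $\kappa\neq0$.

Consequently, in $R$, both $x_1^s$ and $x_1^{s+1}$ are combinations of monomials $x_\nu$ having a part at least $3$. Using $x_2=\frac{\ii}{2}x_1^2$, we may assume that each $\nu$ has at most one part $1$. The same relation shows that $x_1^s$ and $x_1^{s+1}$ are nonzero multiples of $x_1x_2^{r-1}$ and $x_2^r$. Finally, $w(a)-3a/2$ equals $1/2$ for $a=1$, equals $0$ for $a=2$, and is at most $-5/2$ for $a\geq3$. So each such $\nu$ has smaller weight than $(2^{r-1},1)$ or $(2^r)$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
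Let $\lambda\notin\B$. If an odd part is repeated, then $\lambda$ is reducible by Lemma \ref{bulk}. Otherwise $m_1+m_2\geq r$, or $m_{2j}+m_{2j+1}+m_{2j+2}\geq k$ for some $j\geq1$. Then $\lambda$ contains a partition from Lemma \ref{initial} or Lemma \ref{bulk}. Now apply Lemma \ref{criterion}.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec5}

We return to the weight $w(a)=1$. For $n\geq2$, let $\alpha_n=x_ax_b$ with $a+b=n$ and $b-a\in\{0,1\}$. For $n\geq4$, let $\beta_n=x_ax_b$ with $a+b=n$ and $b-a\in\{2,3\}$. For $n=2,3$, the term $\beta_n$ is to be omitted. In the relations below, dots stand for terms with one part, or with two parts differing by at least $4$. We call a monomial reducible if its partition is. Thus one relation involving $\alpha_n$ makes $\alpha_n$ reducible. Two relations with independent coefficients of $(\alpha_n,\beta_n)$ make $\beta_n$ reducible as well.

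In each of the three cases we construct an $S$-series for which all partitions outside $\B$ are reducible. Theorem \ref{main3} then follows from Lemma \ref{criterion}. The first series is a specialization of the generating function of Schur's $Q$-functions \cite[III.8]{Mac}. The equations for the other two were suggested by the restricted $T$-systems of types $A_2$ and $D_4$ at level $3$ (see \cite{KNS}), but we use no result about these systems.

\begin{proof}[Proof for Schur's theorem]
Let $\zeta=e^{2\pi\ii/6}$ and $T=\exp\bigl(\sum_{a\in S}c_az^a\bigr)$. Since $x_a-c_a$ is a polynomial in the earlier $c_j$, we can choose $c_a\in R_a$ recursively so that $x_a=y_a$. For $a\in S$ we have $\zeta^a+\zeta^{-a}=1$ and $\zeta^{3a}=-1$. Hence
\[
T_{-1}T_1=T_0,\qquad T(z)T(-z)=1,\qquad zT'(z)T(-z)=\sum_{a\in S}ac_az^a.
\]
For even $n$, the first two identities give
\[
\alpha_n-\beta_n+\cdots=0,\qquad\alpha_n-2\beta_n+\cdots=0.
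\]
For odd $n$, the first gives $\alpha_n-2\beta_n+\cdots=0$. For $n\equiv3\pmod6$, the third also gives $\alpha_n-3\beta_n+\cdots=0$. So any two parts differing by at most $2$ form a reducible partition, and so does $(3j+3,3j)$ for $j\geq1$. Every partition outside $\B$ contains one of these.
\end{proof}

\begin{proof}[Proof for Capparelli's theorem]
Let $\zeta=e^{2\pi\ii/12}$ and $x_0=2$, and put
\[
P=T_{-1}T_1-T_0-T_6,\qquad V=T_0T_3.
\]
Expanding, with subscripts taken modulo $12$, we get
\begin{align}
T_3P_0-T_{-1}P_2&=V_8+V_{11}-V_0-V_3,\label{cap1}\\
T_3P_1+P_2-T_7P_3-P_8&=T_2(V_0-V_4).\label{cap2}
\end{align}
We construct an $S$-series with $P=0$. The constant term of $P$ vanishes. Suppose that $P$ is divisible by $z^n$, let $p_n$ be its coefficient of $z^n$, and put $\xi=\zeta^n$. The coefficient of $x_n$ in $p_n$ is $2(\xi+\xi^{-1})-1-(-1)^n$, which vanishes exactly for $n\in S$. So for $n\notin S$ we can choose $x_n\in R_n$ to make $p_n=0$. For $n\in S$ put $x_n=y_n$. Then $(\xi^8-1)(1+\xi^3)=0$, so the right side of \eqref{cap1} has no term in $z^n$. Hence $2(1-\xi^2)p_n=0$, and again $p_n=0$.

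Since $T_2$ is a unit, \eqref{cap2} now gives $V_0=V_4$, that is, $V\in R[[z^3]]$. Up to nonzero factors, the coefficients of $z^n$ in $P$ and $V$ yield these relations:
\[
\begin{array}{lll}
&\text{from }P,\text{ for all }n\geq2\qquad&\text{from }V,\text{ for }3\nmid n\\ \hline
n\text{ even}\quad&\alpha_n+\beta_n+\cdots=0&\alpha_n+\cdots=0\\
n\text{ odd}&\alpha_n+\cdots=0&\alpha_n-\beta_n+\cdots=0.
\end{array}
\]
So every $\alpha_n$ is reducible, and so is $\beta_n$ for $3\nmid n$. Also $x_1\in R_1=0$. Hence every partition outside $\B$ is reducible.
\end{proof}

For the Kanade--Russell identities, let $a\in\{1,2,4\}$, $\zeta=e^{2\pi\ii/9}$ and $c=\zeta^a+\zeta^{-a}$. Then $c^3-3c+1=0$, so $t=1/c$ satisfies $t^3-3t^2+1=0$. Take $x_0=t$ and put
\begin{align*}
Q&=\sum_nq_nz^n=T_{-1}T_1-T_0,\\
G&=\sum_ng_nz^n=T_{-2}T_0T_2-T_{-2}T_1-T_{-1}T_2-T_{-3}T_3+1.
\end{align*}
Expanding, with subscripts taken modulo $9$, we get
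\begin{align}
G_2-G_{-2}&=T_0(Q_3-Q_{-3}),\label{kr1}\\
T_0G_0&=Q_{-1}Q_1-Q_0-T_0T_3T_6.\label{kr2}
\end{align}

\begin{lem}\label{KRseries}
There is an $S$-series with $G=0$ and $Q\in R[[z^3]]$.
\end{lem}

\begin{proof}
We have $g_0=0$ and $q_0=t^2-t$. Suppose that $g_j=0$ for all $j<n$, and that $q_j=0$ for all $j<n$ with $3\nmid j$. Put $\xi=\zeta^n$. For any choice of $x_n$, equation \eqref{kr1} gives
\begin{equation}\label{kr3}
(\xi^2-\xi^{-2})\,g_n=t\,(\xi^3-\xi^{-3})\,q_n.
\end{equation}
We distinguish four cases modulo $9$.

If $n\equiv0$, the coefficient of $x_n$ in $g_n$ is $3t^2-6t\neq0$. Choose $x_n$ so that $g_n=0$.

If $n\equiv\pm3$, put $x_n=y_n$. Since $\xi^3=1$ and $\xi^4\neq1$, equation \eqref{kr3} gives $g_n=0$.

If $3\nmid n$ and $n\not\equiv\pm a$, the coefficient of $x_n$ in $q_n$ is $t(\xi+\xi^{-1})-1\neq0$. Choose $x_n$ so that $q_n=0$. Then $g_n=0$ by \eqref{kr3}.

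If $n\equiv\pm a$, put $x_n=y_n$. Now $\xi+\xi^{-1}=1/t$, and \eqref{kr3} becomes $g_n=(1-t^2)q_n$. Since $T_0T_3T_6\in R[[z^3]]$ and $q_jq_{n-j}=0$ for $0<j<n$, equation \eqref{kr2} gives
\[
t\,g_n=(q_0/t-1)\,q_n=(t-2)\,q_n.
\]
Together these give $(2-t^3)q_n=0$. We have $t^3\neq2$, since otherwise the cubic equation would force $t^2=1$. So $q_n=g_n=0$.
\end{proof}

\begin{proof}[Proof for the Kanade--Russell identities]
Take the series of Lemma \ref{KRseries}. A part $j<\min S$ has $x_j\in R_j=0$. For $3\nmid n$, the coefficient of $\alpha_n$ in $q_n$ is $1$ or $\zeta+\zeta^{-1}$, so $q_n=0$ makes $\alpha_n$ reducible. It remains to treat three parts whose largest and smallest differ by at most $2$.

Balanced triples are reducible by $G=0$ and Lemma \ref{balanced} with $\eta=\zeta^2$ and $h=3$. The triple $(b+2,b+1,b)$ contains a reducible pair, because $2b+1$ and $2b+3$ are not both divisible by $3$. So do the triples with parts $b,b,b\pm2$ if $3\nmid b$. Finally, let $3\mid b$ and $\varepsilon=\pm1$. In the relation
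\[
(\zeta+\zeta^{-1})\,x_b\,q_{2b+2\varepsilon}-x_{b+\varepsilon}\,q_{2b+\varepsilon}=0,
\]
the terms $x_bx_{b+\varepsilon}^2$ cancel, and $x_b^2x_{b+2\varepsilon}$ has the coefficient $(\zeta+\zeta^{-1})(\zeta^2+\zeta^{-2})\neq0$. For this term, the sum of the squared distances of the parts from $b$ is $4$. For every other term with three parts, that sum is at least $6$, so $\sigma$ is larger. The remaining terms have two parts. Hence this triple is reducible too, and every partition outside $\B$ is reducible. This completes the proof of Theorem \ref{main3}.
\end{proof}

\begin{remark}
The counting theorems are used only in Lemma \ref{criterion}, to pass from a spanning set to a basis. Without them, the matrix $(c_{\lambda\mu})$ still has rank $|\A_S(n)|$. A nonzero maximal minor then gives an injection $\A_S(n)\to\B(n)$ under which each partition is an $S$-splitting of its image. In particular, for the modulus $9$, the preprints \cite{Mizuno,Xia} are needed only to show that this injection is onto.
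\end{remark}

\end{document}
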